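\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\odel}{\overline{\delta}}
\newcommand{\udel}{\underline{\delta}}
\newcommand{\se}{s^{\mathrm{(e)}}}
\newcommand{\sd}{s^{\mathrm{(d)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Porosity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a modulo-additive channel with noiseless feedback whose noise is
an individual sequence. Misra and Weissman showed that the best rate of
reliable finite-state communication is the \emph{porosity} of the noise,
that is, the logarithm of the alphabet size minus the Lempel--Ziv
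compressibility, and that a single sequence of finite-state schemes
approaches it for every noise sequence. A short, self-contained proof is
given of their best-case converse, their worst-case converse, and their
universal achievability theorem. All three follow from one elementary
lemma on submultiplicative functions of words. The converses come from
betting on the decoder's output, and achievability from a threshold
decoder that retains only the current round. The proof covers all finite
alphabets, and gives the converses in the sharper form
$R(1-h_b(\epsilon))\le\sigma$ for rate $R$, bit-error rate $\epsilon$ and
porosity $\sigma$.
\end{abstract}

\section{Introduction}

Ziv and Lempel \cite{ZL} showed that source coding has a meaningful
optimum even when the source is one fixed sequence, provided that the
compressor has finitely many states. Misra and Weissman \cite{MW} found
the counterpart for channel coding. If a fixed sequence $z^\infty$ is
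added to the channel input, and the output is fed back, then finite-state
schemes can communicate at any rate below the porosity of $z^\infty$ and
at no rate above it. Moreover, the schemes need not depend on $z^\infty$.

This paper proves their result by a shorter route. We attach to each
finite noise word $w$ a number $\Phi_k(w)$, whose logarithm is roughly the
number of bits saved by compressing $w$ to its $k$th-order empirical
entropy. Each part of the theorem then comes from one property of
$\Phi_k$.
\begin{itemize}
\item Rate. $\Phi_k$ is submultiplicative:
$\Phi_k(uv)\le\Phi_k(u)\Phi_k(v)$. A decoder that emits a packet whenever
$\Phi_k$ of the recent noise reaches a threshold must therefore emit often
if the noise is compressible.
\item Error. $\Phi_k$ has a small mean on uniformly random words. A wrong
packet makes the noise look uniformly random, so it seldom reaches the
threshold.
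\item Converse. Every submultiplicative function with a small mean is
essentially bounded by $\Phi_k$. For any finite-state scheme, the largest
expected wealth of a gambler who bets that the decoder is right is such a
function.
\end{itemize}
The only outside facts used in the proofs are the inequalities of Gibbs
and Markov, the inequality of arithmetic and geometric means, the
Borel--Cantelli lemma, and the strong law for iid variables.

\section{Related Work}

The model and the results are those of Misra and Weissman
\cite[Theorems 2--4]{MW}, and theirs is the only earlier proof of the full
statement that we know. (All comparisons are with the arXiv text.) Their
converse passes to limiting empirical distributions, turns the scheme into
a lossless code for source and noise together, and shows separately that
almost no source sequence is compressible under any bounded partition.
Their achievability proof runs the Horstein-type scheme of Shayevitz and
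Feder \cite{SF} on $m$-tuples and imports its performance guarantee. A
further argument reconciles block and sliding-window entropies. None of
these steps is needed here. We do keep two of their ideas: that noise and
output determine each other once everything else is fixed, and that a
scheme can be made finite-state by restarting it periodically.

The closest predecessor of our scheme is that of Lomnitz and Feder
\cite{LF}. They send packets with a rateless random code, in the tradition
of Shulman \cite{Shulman}, and decode once some packet makes the implied
noise sufficiently compressible. We take this decoding principle from
them. Their decoder applies a sequential compressor to the entire noise
history, so it has unbounded memory and relies on its earlier decisions,
and their converse concerns block codes without feedback. Truncating their
scheme is suggested in \cite{MW} but not carried out. With a
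submultiplicative test, the history can be discarded after every packet.
The rate bound then holds on every sample path, and the error bound needs
only the strong law.

Kozachinskiy and Shen \cite{KS} characterize finite-state dimension, which
is best-case compressibility, by superadditive functions that have few
small values; see Shen \cite{Shen} for the worst-case and conditional
versions. Lemma~\ref{lem:phi} is a multiplicative variant of that
characterization, and Corollary~\ref{cor:limit} is known. The device of
maximizing over the initial state to obtain submultiplicativity is also
taken from these papers. The bound on the mean of $\Phi_k$ adapts the
usual estimate of a Shtarkov sum \cite{Shtarkov} by counting types.

Measuring information by a gambler's wealth goes back to Kelly
\cite{Kelly}, and its link with finite-state compressibility to Feder
\cite{Feder}. Testing a code against a channel whose output is independent
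of its input is a standard route to converses \cite{PPV}. Recently Merhav
\cite{Merhav} proved an individual-sequence Fano inequality and a coding
theorem for a set of noise sequences. That work treats fixed-rate codes
without feedback.

\section{Structure of Paper}

Sec.~\ref{sec:setup} recalls the model. Sec.~\ref{sec:compress} defines
$\Phi_k$ and proves its properties. The three theorems are stated in
Sec.~\ref{sec:results} and proved in Secs.~\ref{sec:converse}
and~\ref{sec:achieve}, and Sec.~\ref{sec:summary} concludes.

\section{Problem Setup}
\label{sec:setup}

Let $\X$ be a finite abelian group of size $\alpha\ge2$; the main case in
\cite{MW} is $\alpha=2$. The channel is $y_i=x_i+z_i$, with
$z^\infty\in\X^\infty$ fixed. The source $M^\infty$ consists of
independent fair bits unless stated otherwise. Logarithms are to base two,
and $h_b$ is the binary entropy function.

\subsection{Finite-State Schemes}

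A finite-state (FS) scheme has encoder and decoder states $\se_i,\sd_i$ in
a finite set $S$, with given initial values, a finite lookahead $\ell$,
and a source pointer $p_i$ with $p_1=1$. Both ends see a finite-alphabet
iid sequence $\theta^\infty$ that is independent of the source. Step $i$
is
\begin{align*}
x_i&=e(\se_i,M_{p_i}^{p_i+\ell},\theta_i), &
\se_{i+1}&=f_{\mathrm e}(\se_i,M_{p_i}^{p_i+\ell},y_i,\theta_i),\\
\widehat M_{p_i}^{p_i+L_i-1}&=d(\sd_i,y_i,\theta_i), &
\sd_{i+1}&=f_{\mathrm d}(\sd_i,y_i,\theta_i).
\end{align*}
Here $d$ returns a possibly empty binary word, $L_i$ is the length of that
word, and $p_{i+1}=p_i+L_i$. The $L_i$ are bounded because $d$ has a
finite domain. In \cite{MW} the fed-back symbol is also an argument of
$e$. Since feedback is delayed by one step, we store it in the encoder
state.

\subsection{Performance Metrics}

The rate at time $n$ is $R_n=\frac1n\sum_{i\le n}L_i$. The bit-error rate
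$\epsilon_n$ is the fraction of the $nR_n$ emitted bits that are wrong, or
zero if none has been emitted. For $R\ge0$, a scheme \emph{worst-case
$p$-achieves} $(R,\epsilon)$ if, with probability at least $p$,
\begin{equation}
\liminf_n R_n\ge R\qquad\text{and}\qquad\limsup_n\epsilon_n\le\epsilon .
\label{eq:achieve}
\end{equation}
It \emph{best-case $p$-achieves} $(R,\epsilon)$ if, with probability at
least $p$, \eqref{eq:achieve} holds along some subsequence of times. The
subsequence may depend on $M^\infty$ and $\theta^\infty$. We omit $p$ when
$p=1$.

\section{Notions of Compressibility}
\label{sec:compress}

The \emph{$k$-windows} of a word $w$ are its subwords $w_{i+1}^{i+k}$,
$0\le i\le|w|-k$. Let $\hat H^k_{\mathrm{sw}}(w)$ be the entropy of their
empirical distribution. The worst-case and best-case compressibilities of
$z^\infty$, in bits per symbol, are
\[
\overline\rho=\limsup_{k}\limsup_{n}\tfrac1k\hat H^k_{\mathrm{sw}}(z^n),
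\qquad
\underline\rho=\liminf_{k}\liminf_{n}\tfrac1k\hat H^k_{\mathrm{sw}}(z^n).
\]
The worst-case porosity is $\usig=\log\alpha-\overline\rho$ and the
best-case porosity is $\osig=\log\alpha-\underline\rho$. We suppress the
dependence on $z^\infty$.

For a probability distribution $q$ on $\X^k$, let $q[w]$ be the product of
$q(w_{i+1}^{i+k})$ over all $k$-windows of $w$, an empty product being
$1$. Define
\[
\Phi_k(w)=\alpha^{|w|}\max_q\,q[w]^{1/k}.
\]
By Gibbs' inequality the maximum is attained at the empirical distribution
of the windows. Hence, for $n\ge k$,
\begin{equation}
\sigma_k(n):=\frac1n\log\Phi_k(z^n)
=\log\alpha-\frac{n-k+1}{n}\cdot\frac1k\hat H^k_{\mathrm{sw}}(z^n).
\label{eq:sigma}
\end{equation}

Call a positive function $g$ on finite words \emph{submultiplicative} if
$g(uv)\le g(u)g(v)$ for all $u,v$. Write $\langle g\rangle_t$ for the mean
of $g$ over $\X^t$.

\begin{lemma}
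\label{lem:phi}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $\Phi_k$ is submultiplicative, $1\le\Phi_k(w)\le\alpha^{|w|}$,
and $\langle\Phi_k\rangle_t\le B_k(t):=\alpha^{2k}(t+1)^{\alpha^k}$.
\item[(b)] If $g$ is submultiplicative and $\langle g\rangle_k\le C$,
where $C\ge1$, then there is a constant $A$ such that
$g(w)\le A\,C^{|w|/k}\,\Phi_k(w)$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Sort the windows of $w$ into $k$ \emph{phases} according to their starting
position modulo $k$. The windows of one phase tile $w$, apart from a
prefix and a suffix that are each shorter than $k$. Let $q_j[w]$ be the
product of $q$ over the windows of phase $j$. Then $q[w]^{1/k}$ is the
geometric mean of the $q_j[w]$, so
\begin{equation}
\min_j q_j[w]\;\le\;q[w]^{1/k}\;\le\;\frac1k\sum_j q_j[w].
\label{eq:means}
\end{equation}

(a) The uniform $q$ gives $\Phi_k\ge1$, and $q[w]\le1$ gives
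$\Phi_k(w)\le\alpha^{|w|}$. A window that straddles $u$ and $v$
contributes a factor of at most $1$, so $q[uv]\le q[u]q[v]$ and $\Phi_k$
is submultiplicative. For words of length $t$, the maximizing $q$ may be
taken from a set $Q$ of at most $(t+1)^{\alpha^k}$ distributions, since
each window count lies in $\{0,\dots,t\}$. Also
$\sum_{w\in\X^t}q_j[w]\le\alpha^{2k}$, since the windows of a phase are
disjoint and miss fewer than $2k$ letters. By the right half of
\eqref{eq:means},
\[
\langle\Phi_k\rangle_t=\sum_{w\in\X^t}\max_{q\in Q}q[w]^{1/k}
\le\sum_{q\in Q}\frac1k\sum_j\sum_{w\in\X^t}q_j[w]\le B_k(t).
\]

(b) Let $q$ be proportional to $g$ on $\X^k$, so that
$g(u)\le C\alpha^kq(u)$ for $u\in\X^k$, and let $A=\max_{|u|<k}g(u)^2$.
Cut $w$ along phase $j$ into a prefix, at most $|w|/k$ windows, and a
suffix. Submultiplicativity gives $g(w)\le A\,(C\alpha^k)^{|w|/k}q_j[w]$.
Minimize over $j$ and use the left half of \eqref{eq:means}.
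\end{IEEEproof}

\begin{corollary}
\label{cor:limit}
Let $\osig_k=\limsup_n\sigma_k(n)$ and $\usig_k=\liminf_n\sigma_k(n)$.
Then
\[
\osig=\lim_k\osig_k=\sup_k\osig_k,\qquad
\usig=\lim_k\usig_k=\sup_k\usig_k .
\]
\end{corollary}

\begin{IEEEproof}
By part (a) of the lemma, part (b) applies to $g=\Phi_m$ with $C=B_m(k)$.
It gives $\osig_m\le\osig_k+\frac1k\log B_m(k)$. The last term vanishes as
$k\to\infty$, so $\osig_m\le\liminf_k\osig_k$ for every $m$. Thus
$\osig_k$ converges to its supremum, and the limit is $\osig$ by
\eqref{eq:sigma}. The same argument applies to $\usig_k$.
\end{IEEEproof}

\section{Statement of Results}
\label{sec:results}

There are two converses, valid for every noise sequence, and one
achievability theorem that meets both.

\begin{theorem}
\label{thm:best}
If an FS scheme best-case $p$-achieves $(R,\epsilon)$ with $p>0$ and
$\epsilon\le\frac12$, then $R\,(1-h_b(\epsilon))\le\osig$.
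\end{theorem}

\begin{theorem}
\label{thm:worst}
If an FS scheme worst-case $p$-achieves $(R,\epsilon)$ with $p>0$ and
$\epsilon\le\frac12$, then $R\,(1-h_b(\epsilon))\le\usig$.
\end{theorem}

\begin{theorem}
\label{thm:achieve}
There are FS schemes $\F^m$ and constants $\eta_m\to0$ with the following
property. For every noise sequence there are nonnegative numbers
$\udel_m,\odel_m\to0$, with $\osig-\udel_m\ge\usig-\odel_m\ge0$, such that
$\F^m$
\[
\text{best-case achieves }
\Bigl(\osig-\udel_m,\ \frac{\eta_m}{\osig-\udel_m}\Bigr)
\quad\text{and worst-case achieves }
\Bigl(\usig-\odel_m,\ \frac{\eta_m}{\usig-\odel_m}\Bigr),
\]
where $\eta_m/0=\infty$. This holds for every fixed source sequence, and
hence also for a source of fair bits.
\end{theorem}

Theorem~\ref{thm:achieve} implies \cite[Theorem 4]{MW}, where both error
bounds have the smaller denominator $\usig-\odel_m$.

The converses in \cite{MW} read $R\le h_b(\epsilon)+\sigma$ for the binary
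channel, where $\sigma$ is the appropriate porosity. Ours read
$R\le R\,h_b(\epsilon)+\sigma$, which implies that bound for all $R\le1$
and $\epsilon\le\frac12$. This range is left implicit in \cite{MW}, and
their inequality becomes false if either restriction is removed. On the
all-zero noise sequence, a scheme may send every other source bit and
guess the rest. This achieves $(2,\frac14)$, although
$2>h_b(\frac14)+1$. Likewise, uncoded transmission achieves $(1,1)$ on a
noise sequence of porosity zero, although $h_b(1)=0$.

\section{Proof of Converse}
\label{sec:converse}

\subsection{Definitions and Lemmas}

Fix an FS scheme and $\epsilon\in(0,\frac12]$. A gambler starts with unit
wealth and bets on each bit that the decoder emits. The wealth is
multiplied by $2(1-\epsilon)$ if the bit is right and by $2\epsilon$ if it
is wrong. The wealth $W_n$ after $n$ steps therefore satisfies
\begin{equation}
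\frac1n\log W_n
=R_n\Bigl[1-h_b(\epsilon)-(\epsilon_n-\epsilon)
\log\frac{1-\epsilon}{\epsilon}\Bigr].
\label{eq:wealth}
\end{equation}

Call $c_i=(\se_i,\sd_i,M_{p_i}^{p_i+\ell})$ the \emph{configuration} at
time $i$. There are $C=|S|^22^{\ell+1}$ configurations. Let $G(c,w)$ be
the expectation of $W_{|w|}$ when the scheme starts from $c_1=c$, the
remaining source bits are fair, and the noise is $w$. Put
\[
g(w)=\max_cG(c,w).
\]

\begin{lemma}
\label{lem:g}
The function $g$ is submultiplicative, and $\langle g\rangle_k\le C$ for
every $k$.
\end{lemma}

\begin{IEEEproof}
Run the scheme from $c$ with noise $uv$, and let $t=|u|$. Condition on
$\theta^t$, on $p_{t+1}$, and on the source bits up to position
$p_{t+1}+\ell$. This fixes $W_t$ and $c_{t+1}$. Altering later source bits
cannot change the first $t$ steps, which never read them. So those bits
and $\theta_{t+1}^\infty$ keep their original joint law, and the remaining
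steps multiply the wealth by a factor of conditional mean
$G(c_{t+1},v)\le g(v)$. Hence $G(c,uv)\le G(c,u)\,g(v)\le g(u)g(v)$.

Next draw $c$ and $w\in\X^k$ uniformly and independently. The whole source
is then fair and independent of the initial states and $\theta^k$. Given
all of these and $y^{i-1}$, the output $y_i=x_i+w_i$ is uniform. Thus
$(\sd_1,\theta^k,y^k)$, which determines the word emitted by the decoder,
is independent of the source. Given that word, the gambler's factors are
independent, each with mean
$\frac12\cdot2(1-\epsilon)+\frac12\cdot2\epsilon=1$. So $G(c,w)$ has mean
$1$ over $(c,w)$, and $g(w)\le\sum_cG(c,w)$ gives
$\langle g\rangle_k\le C$.
\end{IEEEproof}

\subsection{Converse Lemma}

\begin{lemma}
\label{lem:converse}
With probability one, for every $k$,
\[
\frac1n\log W_n\le\sigma_k(n)+\frac{\log C}{k}+o(1)
\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{IEEEproof}
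The mean of $W_n$ is at most $g(z^n)$, so $W_n>n^2g(z^n)$ has probability
at most $n^{-2}$. By the Borel--Cantelli lemma, almost surely
$W_n\le n^2g(z^n)$ for all large $n$. By Lemmas~\ref{lem:g}
and~\ref{lem:phi}(b), $g(z^n)\le A\,C^{n/k}\Phi_k(z^n)$ with $A$
independent of $n$. Take logarithms.
\end{IEEEproof}

\subsection{Proof of Converses (Theorems \ref{thm:best} and \ref{thm:worst})}

A scheme that achieves $(R,0)$ also achieves $(R,\epsilon)$ for all
$\epsilon>0$, so by continuity of $h_b$ we may assume $\epsilon>0$. Since
$p>0$, there is a sample path on which $(R,\epsilon)$ is achieved and the
conclusion of Lemma~\ref{lem:converse} holds. Take limits along the times
for which \eqref{eq:achieve} holds. As $R_n$ is bounded and
$\log\frac{1-\epsilon}{\epsilon}\ge0$, identity \eqref{eq:wealth} and the
lemma give
\[
R\,(1-h_b(\epsilon))\le\liminf\frac1n\log W_n
\le\liminf\sigma_k(n)+\frac{\log C}{k}.
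\]
In the best case the times form a subsequence, and the last limit inferior
is at most $\osig_k$. In the worst case they are all the positive
integers, and it equals $\usig_k$. Let $k\to\infty$ and apply
Corollary~\ref{cor:limit}. \hfill$\blacksquare$

\section{Proof of Achievability}
\label{sec:achieve}

\subsection{Universal Scheme Construction}

The scheme $\F^m$ has a packet length $K$, a restart period $N$ and a
threshold $T$, given by
\[
K=\alpha^{2m},\qquad N=K^2,\qquad T=2^KN^2B_m(N).
\]
Since $\log(\alpha T)=K+O(\sqrt K\log K)$, the ratio
$\gamma_m=K/\log(\alpha T)<1$ tends to $1$. Put $\eta_m=2/K$.

Each $\theta_i$ is a uniformly random function from $\{0,1\}^K$ to $\X$.
The encoder reads the current \emph{packet} $U_i=M_{p_i}^{p_i+K-1}$ and
sends
\[
x_i=\theta_i(U_i).
\]

The decoder works in \emph{rounds}, the first of which begins at time $1$.
At time $i$, in a round that began at time $r$, it forms for each
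$a\in\{0,1\}^K$ the noise word that $a$ would imply,
\[
w(a)=\bigl(y_j-\theta_j(a)\bigr)_{j=r}^{i}.
\]
If $\Phi_m(w(a))\ge T$ for some $a$, it emits the lexicographically first
such $a$. If there is no such $a$ and $N$ divides $i$, it emits $0^K$.
Otherwise it emits nothing. After an emission a new round begins at time
$i+1$.

This is an FS scheme. The encoder needs one state and lookahead $K-1$,
feedback being used only to move the pointer. The decoder stores
$i\bmod N$ and the fewer than $N$ earlier pairs $(y_j,\theta_j)$ of the
current round.

\subsection{Proving Achievability (Theorem \ref{thm:achieve})}

Fix $z^\infty$ and $M^\infty$, so that only $\theta^\infty$ is random.

\medskip\noindent\textbf{Rate guarantee.}
The packet is constant during a round, so $w(U_i)$ is the true noise
$z_r^i$. If the round reaches time $i$, then $\Phi_m(z_r^{i-1})<T$: either
this word is empty, or the decoder emitted nothing at time $i-1$. By
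Lemma~\ref{lem:phi}(a), $\Phi_m(z_r^i)<\alpha T$. If $J$ rounds have ended
by time $n$, then $z^n$ is a concatenation of at most $J+1$ such words
$z_r^i$, so $\Phi_m(z^n)\le(\alpha T)^{J+1}$. Since $R_n=JK/n$, on every
sample path
\begin{equation}
R_n\ge\gamma_m\,\sigma_m(n)-\frac Kn .
\label{eq:rate}
\end{equation}

\medskip\noindent\textbf{Error guarantee.}
For each nonzero $b\in\{0,1\}^K$ and all $i\ge1$, let
\[
\xi_i(b)=y_i-\theta_i(U_i\oplus b)
=z_i+\theta_i(U_i)-\theta_i(U_i\oplus b),
\]
where $\oplus$ is bitwise addition. The past $\theta^{i-1}$ determines
$U_i$ and $\xi_1(b),\dots,\xi_{i-1}(b)$. Given this past, $\theta_i(U_i)$
and $\theta_i(U_i\oplus b)$ are independent and uniform. Hence for each
$b$ the sequence $\xi_1(b),\xi_2(b),\dots$ is iid uniform on $\X$.

If a wrong packet is emitted at time $i$, then either $N$ divides $i$, or
\begin{equation}
\Phi_m\bigl(\xi_{i-t+1}^{\,i}(b)\bigr)\ge T
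\label{eq:alarm}
\end{equation}
for some $b\ne0$ and some $1\le t\le N$. Fix $(b,t)$. By Markov's
inequality and Lemma~\ref{lem:phi}(a), event \eqref{eq:alarm} has
probability at most $B_m(N)/T=2^{-K}N^{-2}$. These events are iid as $i$
runs through a residue class modulo $t$, so by the strong law their
limiting frequency is almost surely at most $2^{-K}N^{-2}$. There are
fewer than $2^KN$ pairs $(b,t)$. The times of wrong emissions thus have
upper density at most $1/N+1/N$. Each costs at most $K$ bit errors, so
with probability one
\begin{equation}
\limsup_n R_n\epsilon_n\le\frac{2K}{N}=\eta_m .
\label{eq:error}
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Put $\udel_m=\osig-\gamma_m\osig_m$ and $\odel_m=\usig-\gamma_m\usig_m$.
We have $\gamma_m\osig_m\ge\gamma_m\usig_m\ge0$, and by
Corollary~\ref{cor:limit} both $\udel_m$ and $\odel_m$ are nonnegative and
tend to zero. By \eqref{eq:rate}, $\liminf_nR_n\ge\usig-\odel_m$. Along a
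subsequence on which $\sigma_m(n)\to\osig_m$, the same inequality gives
$\liminf R_n\ge\osig-\udel_m$. Dividing \eqref{eq:error} by these two rate
bounds gives the two error bounds. \hfill$\blacksquare$

\section{Summary}
\label{sec:summary}

The porosity theorem of Misra and Weissman follows from the two halves of
inequality \eqref{eq:means}. The right half shows that $\Phi_k$ is rarely
large on random words, which makes it a reliable stopping test for a
finite-state decoder. The left half shows that $\Phi_k$ bounds, up to a
factor whose growth rate vanishes with $k$, what a gambler can earn from
any finite-state scheme. No source-coding or channel-coding theorem is
invoked. The argument also gives the converses in the form
$R(1-h_b(\epsilon))\le\sigma$, achievability for every individual source
sequence, and a best-case error bound that depends only on the best-case
rate.

\end{document}
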